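\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Li}{Li}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\PT}{\mathrm{PT}}

\title{The Planar Two-Loop All-Plus Amplitude\\ for Any Number of Gluons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the leading-colour two-loop amplitude for $n$ positive-helicity gluons in pure Yang-Mills theory through its finite terms. The rational part, previously known for $n\le7$, is obtained in closed form for every $n$. Using six-dimensional supersymmetry we prove that the amplitude is an integral over the $\mathcal N=4$ MHV integrand, weighted by a fixed polynomial in the extra-dimensional momenta, plus the diagrams with two scalar loops. The first term gives exactly the infra-red poles and the polylogarithms. The second is evaluated in a self-dual background. We compare with the known results for four, five and six gluons.
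\end{abstract}

\section{Introduction}

Two-loop gluon amplitudes are a basic ingredient of precision QCD, and their complexity grows quickly with the number of legs. The configuration with all helicities positive has long been the testing ground for new methods. It vanishes at tree level, and at one loop it is a rational function known for all $n$ \cite{BCDK,Mahlon}.

At two loops the four-gluon amplitude was computed in \cite{BDK}. Badger, Frellesvig and Zhang \cite{BFZ} found the planar five-gluon integrand and integrated it numerically. Analytic results followed for five \cite{GHL,DP}, six \cite{DJP6,BMP} and seven \cite{DGJP} gluons. Dunbar, Jehu and Perkins \cite{DJP} obtained the polylogarithms for all $n$ from four-dimensional cuts, with an assumption about terms subleading in $\eps$. The leading-colour rational part has remained unknown beyond seven gluons; see \cite{Dunbar} for a recent summary. Formulae for all $n$ exist for other quantities, including a conjecture for one subleading-colour amplitude \cite{DPS} and results involving fermion loops \cite{Costello,DM,Morales}.

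Two conjectures describe the expected structure. It was observed in \cite{BFZ} for $n=4,5$, and in \cite{BMP} for $n=6$, that the integrand is a multiple of the $\mathcal N=4$ MHV integrand, apart from butterfly topologies, which are products of one-loop integrals. This extends the one-loop dimension-shift relation \cite{BDDKsd}, proved in \cite{BJO}. Secondly, Badger, Mogull and Peraro \cite{BMP} proposed that the whole rational part is the coefficient of $(D_s-2)^2$, where $D_s-2$ counts gluon states. Kosower and P\"ogel \cite{KP} call this separability, and base their calculations on it.

We prove both statements for all $n$ at leading colour, and compute the rational part. The result is given in eqs.~\eqref{main} and \eqref{Rn}. The derivation uses $D$-dimensional unitarity \cite{BDK,BM}, standard power counting, and two published results, stated where they are needed: the dual conformal covariance of the six-dimensional integrand \cite{DH} and the four-dimensional cuts of \cite{DJP}.

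Section~\ref{s:cuts} evaluates the $D$-dimensional cuts. Sections~\ref{s:F1} and \ref{s:scalar} integrate the two resulting terms. Section~\ref{s:result} presents the amplitude and section~\ref{s:checks} compares it with the literature. Two appendices contain the remaining algebra.

\subsection{Notation}

We take $n\ge4$, $p_i=\la_i\lt_i$ and $s_{ij}=\ab{ij}[ij]$. The opposite sign for $[ij]$ is also common, and the choice does not affect our final formulae. We write $\PT=\ab{12}\cdots\ab{n1}$ and
\begin{equation}
\tr_-(ijkl)=\ab{ij}[jk]\ab{kl}[li],\quad \tr_+(ijkl)=[ij]\ab{jk}[kl]\ab{li},\quad \tr=\tr_++\tr_- .
\end{equation}
Symmetric spinors are contracted by $(S,S')=S_{00}S'_{11}+S_{11}S'_{00}-2S_{01}S'_{01}$, so that $(\la_i\la_i,\la_j\la_j)=\ab{ij}^2$.

Loop momenta have $D=4-2\eps$ components, and $\kappa=D_s-2$. The bare amplitude $A_n^{(L)}$ multiplies $g^{n-2}(g^2N_cc_\Gamma)^L\tr(T^{a_1}\cdots T^{a_n})$. Here $\tr(T^aT^b)=\delta^{ab}$, $c_\Gamma=(4\pi)^{\eps-2}\Gamma(1+\eps)\Gamma^2(1-\eps)/\Gamma(1-2\eps)$, and the regularization scale is one. In these conventions
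\begin{equation}
A_n^{(1)}=-\frac{i\kappa}{6\,\PT}\sum_{i<j<k<l}\tr_-(ijkl)+\mathcal O(\eps).\label{oneloop}
\end{equation}

Planar integrands are written in dual coordinates, with $p_i=x_{i+1}-x_i$ and loop points $y_1,y_2$. Lines 1, 2 and 3 carry the propagators $(y_1-x_i)^2$, $(y_2-x_i)^2$ and $y_{12}^2$. Their extra-dimensional momenta lie in a plane, so we treat them as complex masses with $m_1+m_2+m_3=0$. As in \cite{BFZ} we set $\mu_{rr}=m_r\bar m_r$, $\mu_{12}=m_1\bar m_2+m_2\bar m_1$ and
\begin{equation}
F_1=\kappa\,(\mu_{11}\mu_{22}+\mu_{11}\mu_{33}+\mu_{22}\mu_{33})+4(\mu_{12}^2-4\mu_{11}\mu_{22}).
\end{equation}

\section{Generalized unitarity and supersymmetry in $D$ dimensions}\label{s:cuts}

A massless amplitude in dimensional regularization is fixed by the $D$-dimensional cuts that detect its non-scaleless integrals. Call $x_i,x_j$ separated if $(x_i-x_j)^2\neq0$. Up to $y_1\leftrightarrow y_2$, every non-scaleless planar two-loop integral contains one of the following sets of propagators:
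\begin{itemize}
\item[(a)] $y_{12}^2$, $(y_1-x_i)^2$ and $(y_2-x_j)^2$, with $x_i,x_j$ separated;
\item[(b)] $y_{12}^2$, $(y_1-x_{i-1})^2$, $(y_1-x_{i+1})^2$ and $(y_2-x_i)^2$;
\item[(c)] for each $y_r$, two propagators ending on separated points.
\end{itemize}
We call (a) and (b) three-line cuts, and (c) butterfly cuts. We will relate them to $\mathcal N=4$ cuts without evaluating any tree amplitude.

\subsection{Ward identities for the cut legs}

A $D_s$-dimensional gluon on a cut is a six-dimensional gluon together with $N_s=\kappa-4$ scalars \cite{BFZ}. For $N_s=4$ these are the bosons of six-dimensional maximal super Yang-Mills theory. We may therefore use the trees of that theory and project out the fermions.

Eight supercharges, $Q^a_\alpha$ and $\tilde Q^{\dot a}_\alpha$, annihilate a four-dimensional gluon of positive helicity. Here $a,\dot a$ are indices of the R-symmetry $SU(2)\times SU(2)$. A cut leg is a massive half-BPS multiplet (see e.g.\ \cite{BS,CEKS}), on which
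\begin{equation}
\{Q^a_{r\alpha},Q^b_{r\beta}\}=m_r\,\varepsilon^{ab}\varepsilon_{\alpha\beta},\qquad
\{\tilde Q^{\dot a}_{r\alpha},\tilde Q^{\dot b}_{r\beta}\}=\bar m_r\,\varepsilon^{\dot a\dot b}\varepsilon_{\alpha\beta},\qquad \{Q,\tilde Q\}=0 .
\end{equation}
Its sixteen states are the product of the irreducible modules of these two Clifford algebras. Each factor has two R-singlets $\mathsf b$ and an R-doublet $\mathsf f$. The gluon is $\mathsf b\otimes\tilde{\mathsf b}$ and the scalars are $\mathsf f\otimes\tilde{\mathsf f}$.

The generator $\mathbf L_r$ of the first $SU(2)$ is $1/m_r$ times a fixed bilinear in $Q_r$. The operator
\begin{equation}
\gamma_r=1-\tfrac83\,\mathbf L_r^2\label{gamma}
\end{equation}
has degree four in $Q_r$. It equals $+1$ on $\mathsf b$ and $-1$ on $\mathsf f$. A tilde will denote the same construction in the second factor.

Divide the trees of a cut into two groups $f$ and $f'$. All external gluons have positive helicity, so both groups are annihilated by $Q=\sum_rQ_r$ and $\tilde Q=\sum_r\tilde Q_r$, summed over the legs joining them. For even polynomials $O$ in the $Q_r$ and $\tilde O$ in the $\tilde Q_r$, let
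\begin{equation}
\Phi(O,\tilde O)=f'\cdot O\tilde O\,f
\end{equation}
be the state sum with these operators inserted. It has the following property.

\medskip\noindent\emph{If $O$ has degree at most four, then $\Phi$ depends on $O$ only through the coefficient of $\theta^4$ obtained by substituting $Q_r\to m_r\theta$, where $\theta^a_\alpha$ are Grassmann numbers. The same holds for $\tilde O$ with $\bar m_r$.}
\medskip

To prove this, note that the masses sum to zero, so the four components of $Q$ anticommute. Let $Q^4$ be their product. Since $\{Q,Q_1\}$ is non-degenerate and $Qf=0$, the vector $Q^4Q_1^4f$ is a non-zero multiple of $f$. Hence $f=Q^4f_0$ for some $f_0$. Now move $Q^4$ to the left, where $Q$ annihilates $f'$. Only the fourfold graded commutator with $O$ survives, and it is a fixed multiple of the stated coefficient.

Write $O\simeq O'$ for operators that are equal inside $\Phi$, and put $u=\gamma_1/(4m_1^2)$. With eq.~\eqref{gamma} we obtain
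\begin{equation}
1\simeq0,\qquad \gamma_r\simeq4m_r^2\,u,\qquad 2\,\mathbf L_1\!\cdot\mathbf L_2\simeq-3m_1m_2\,u.\label{rules}
\end{equation}
We define $\chi=\Phi(u,\tilde u)$. This is the supersymmetric cut with $\gamma_r\tilde\gamma_r/(16\mu_{rr}^2)$ inserted on any one line $r$.

A tree with only two cut legs intertwines two irreducible modules. By Schur's lemma it is a multiple of the identity, and so it commutes with all our insertions.

\subsection{The $\mathcal N=4$ cuts}

For general external states the supersymmetric cut is $\delta^8(\sum_i\la_i\eta_i)\,(\mathcal C+\mathcal O(\eta))$, where $\mathcal C$ is the MHV cut. Each of the cuts (a)--(c) contains a tree whose external momenta sum to some $P$ with $P^2\ne0$. Apply the eight conjugate supercharges $\sum_i\lt_i\,\partial/\partial\eta_i$, summed over the external legs of that tree, and set $\eta=0$. The result is $(P^2)^4\,\mathcal C$, up to a constant.

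The Ward identity of the tree moves these charges onto its cut legs. There the BPS condition expresses them as $\sum_r\ell_rQ_r/m_r$ and $\sum_r\ell_r\tilde Q_r/\bar m_r$, where $\ell_r$ is the four-dimensional momentum written as a $2\times2$ matrix. The substitution turns each set into $P\theta$, up to sign. The product of the four components of $P\theta$ is $(P^2)^2\theta^4$. Therefore $\mathcal C=c\,\chi$, with a non-zero constant $c$ that is the same for all cuts at one and two loops.

Let $M_1(y)$ and the symmetric function $M_2(y_1,y_2)$ be the planar MHV integrands divided by the tree amplitude. We normalize them so that the loop corrections are $\int M_1$ and $\frac12\iint M_2$. Then $\chi$ is the cut of $A_0M_1$ or $A_0M_2$, with a common prefactor $A_0$.

At one loop the projectors are $\frac12(1\pm\gamma_1)\simeq\pm2m_1^2u$. The gluon thus contributes $4\mu_{11}^2\chi$ and each scalar $\mu_{11}^2\chi$. This recovers the relation of \cite{BDDKsd,BJO},
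\begin{equation}
A_n^{(1)}=\kappa A_0\int\mu_{11}^2M_1.\label{shift}
\end{equation}

\subsection{The three-line cuts}

In case (b) we absorb the tree with two cut legs into $f$. In both cases $f$ and $f'$ are then joined by three legs. R-symmetry gives $\gamma_1\gamma_2\gamma_3=1$ on $f$. The projectors onto $\mathsf{bbb}$ and $\mathsf{bff}$ therefore reduce to
\begin{align}
\tfrac14(1+\gamma_1+\gamma_2+\gamma_3)&\simeq(m_1^2+m_2^2+m_3^2)\,u,\\
\tfrac14(1+\gamma_1-\gamma_2-\gamma_3)&\simeq2m_2m_3\,u .
\end{align}
The first selects three gluons. The second selects a loop of four scalars on lines 2 and 3, so each flavour contributes $\mu_{22}\mu_{33}\chi$. The Yang-Mills cut is
\begin{equation}
\Big(|m_1^2+m_2^2+m_3^2|^2+N_s(\mu_{11}\mu_{22}+\mu_{11}\mu_{33}+\mu_{22}\mu_{33})\Big)\chi=F_1\,\chi.\label{theta}
\end{equation}
In the last step we used $\mu_{33}=\mu_{11}+\mu_{22}+\mu_{12}$ and
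\begin{equation}
\tfrac14|m_1^2+m_2^2+m_3^2|^2=\mu_{11}^2+\mu_{22}^2-\mu_{11}\mu_{22}+\mu_{12}(\mu_{11}+\mu_{22})+\mu_{12}^2 .
\end{equation}

\subsection{The butterfly cuts}

Now $f$ is the central tree. Its cut legs are ordered $1,2,2',1'$ and have masses $m_1,m_2,-m_2,-m_1$. The outer trees are multiples of the identity, so $\Phi$ is a supertrace over the two loops. Including the two scalar factors from the outer trees, write the four-scalar component of $f$ as
\begin{equation}
W\,\delta_{11'}\delta_{22'}+E\,\delta_{12}\delta_{1'2'}+C\,\delta_{12'}\delta_{21'} .\label{flav}
\end{equation}
The coefficient $W$ is the cut of the diagrams with two scalar loops of different flavours. In $C$ the flavour lines cross. In an ordered tree this can only happen at the quartic vertex, so $C$ is independent of $\mu_{12}$.

Let $\Pi=\frac14(1-\gamma_1)(1-\gamma_2)$ project onto $\mathsf{ff}$, and let $\sigma$ exchange the two doublets. Then $\rho=2\,\mathbf L_1\!\cdot\mathbf L_2=(\sigma-\frac12)\Pi$. As an operator, eq.~\eqref{flav} is $W+E(1-\sigma)(1-\tilde\sigma)+C\sigma\tilde\sigma$. Using $\tr1=4$ and $\tr\sigma=2$ in each factor gives
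\begin{gather}
\Phi(\Pi,\tilde\Pi)=16W+4(E+C),\qquad \Phi(\rho,\tilde\rho)=9(E+C),\nonumber\\
\Phi(\rho,\tilde\Pi)=\Phi(\Pi,\tilde\rho)=6(C-E).
\end{gather}
By eq.~\eqref{rules} it follows that
\begin{equation}
E+C=\mu_{11}\mu_{22}\,\chi,\qquad m_1m_2\,\Phi(u,\tilde\Pi)=\bar m_1\bar m_2\,\Phi(\Pi,\tilde u)=2(E-C).
\end{equation}
The projectors onto $\mathsf{bb}$, $\mathsf{bf}$ and $\mathsf{fb}$ are equivalent to $\Pi+2(m_1^2+m_2^2)u$, $-\Pi-2m_2^2u$ and $-\Pi-2m_1^2u$. Put
\begin{equation}
\Phi_0=16W+4\mu_{11}\mu_{22}\chi,\qquad\beta=\frac{\mu_{12}(\mu_{11}+\mu_{22})}{\mu_{11}\mu_{22}} .
\end{equation}
The contributions to the Yang-Mills cut are then
\begin{align}
\text{two gluons:}\quad&\Phi_0+4\beta(E-C)+4(\mu_{11}^2+\mu_{22}^2+\mu_{12}^2-2\mu_{11}\mu_{22})\chi,\nonumber\\
\text{gluon and scalar:}\quad&N_s\big(\tfrac12\Phi_0+\beta(E-C)+(\mu_{11}^2+\mu_{22}^2)\chi\big),\\
\text{two scalars:}\quad&N_s^2W+N_s\,\mu_{11}\mu_{22}\chi.\nonumber
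\end{align}
With $N_s=\kappa-4$ and $E-C=\mu_{11}\mu_{22}\chi-2C$, their sum is
\begin{equation}
F_1\,\chi+\kappa^2W-2\kappa\beta\,C.\label{butterfly}
\end{equation}

\subsection{The relation to $\mathcal N=4$ super Yang-Mills}

Let $A_n^{ss}$ be the coefficient of $N_s^2$ in the amplitude. It consists of two scalar loops joined by a gluon or by the quartic vertex. Its butterfly cuts are $W$ and its three-line cuts vanish.

Subtract $\frac12A_0F_1M_2$ and the integrand of $\kappa^2A_n^{ss}$ from the Yang-Mills integrand. By eq.~\eqref{theta} the difference consists of butterfly integrals, up to scaleless terms. Their denominators are invariant under reflection of the extra-dimensional part of $y_1$, which sends $\mu_{12}\to-\mu_{12}$. The odd part of the difference therefore integrates to zero. The even part has no cuts, because $\beta C$ is odd. Hence, to all orders in $\eps$,
\begin{equation}
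A_n^{(2)}=\frac{A_0}{2}\iint F_1\,M_2+\kappa^2A_n^{ss}.\label{relation}
\end{equation}
This proves the relation observed in \cite{BFZ} for every $n$, and identifies the butterfly terms.

\section{Integration of the $\mathcal N=4$ term}\label{s:F1}

\subsection{Ultraviolet and collinear limits}

Dennen and Huang \cite{DH} showed that planar integrands of six-dimensional maximal super Yang-Mills theory, stripped of their delta functions, are dual conformally covariant. They have the weights of the tree amplitude at the external points and weight four at each loop point. In particular, $M_1$ and $M_2$ acquire a factor $(y_r^2)^4$ for each loop under inversion about a four-dimensional point. Every loop thus has at least four propagators, and none is doubled.

Inversion maps infinity to a generic point. The limits
\begin{equation}
V_0=\lim_{y\to\infty}(y^2)^4M_1(y),\qquad V(y_2)=\lim_{y_1\to\infty}(y_1^2)^4M_2(y_1,y_2)
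\end{equation}
therefore exist and do not depend on the direction. Allowing for the simple pole in $y_{12}^2$, we also have $V=\mathcal O(y_2^{-6})$, and $M_2=\mathcal O(y^{-14})$ when both points are scaled to infinity.

We next show that the numerator of
\begin{equation}
\Omega(y_1,y_2)=M_2(y_1,y_2)-M_1(y_1)M_1(y_2)
\end{equation}
vanishes on each collinear line $y_2=x_i+tp_i$, for any $D$-dimensional $y_1$. The four-dimensional version of this property is well known; see for example \cite{CoHe}.

Consider first any one-loop integrand of the six-dimensional theory. Put $d_j=(y-x_j)^2$, and let $g(t)$ be $d_id_{i+1}$ times the integrand at $y=x_i+tp_i$. The other $d_j$ are linear in $t$, and weight four gives $g=\mathcal O(t^{-2})$ at infinity.

A residue of $g$ at $t\ne0,1$ is a triple cut. Two of its trees are regular. The third is a three-point amplitude with exactly collinear momenta, which vanishes. The only poles are thus at $t=0,1$. At $t=0$ the triple cut is soft-gluon exchange, equal to a universal constant times $s_{i-1,i}$ times the tree amplitude. Since $d_{i-1}=t\,s_{i-1,i}$, we conclude that $g(t)$ is the tree amplitude times a universal multiple of $1/(t(1-t))$.

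On a two-particle cut of $y_1$ in $M_2$, apply this result to the side containing $p_i$. It shows that $M_2$ and $M_1M_1$ have the same collinear residue on that cut. These residues have weight four in $y_1$. Each of their terms therefore has at least three propagators $(y_1-x_j)^2$, two of which end on separated points. The two-particle cuts thus determine the residues, which proves the claim.

\subsection{The limit $\eps\to0$}

Numerator factors of $\mu_{rs}$ produce an overall factor of $\eps$ on integration \cite{BDFD}. Such an integral is $\mathcal O(\eps)$ if it converges by power counting in all ultraviolet, soft and collinear regions, with $m_r$ counted as a transverse momentum. Georgoudis and Page \cite{GP} used this principle to recompute the five-gluon amplitude. We apply it to all $n$ at once.

A single loop without doubled propagators diverges at most logarithmically in a soft or collinear region. When both loops lie in such regions, $1/y_{12}^2$ costs at most two powers of the larger transverse scale. Now split
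\begin{align}
F_1&=\kappa(\mu_{11}^2+\mu_{22}^2)+F',\nonumber\\
F'&=\kappa\big(3\mu_{11}\mu_{22}+\mu_{12}(\mu_{11}+\mu_{22})\big)+4(\mu_{12}^2-4\mu_{11}\mu_{22}).
\end{align}
We have $F'=\mathcal O\big(|m_1||m_2|\max_r|m_r|^2\big)$, which suppresses every infra-red region. The ultraviolet degree of $F'M_2$ is at most $-1$ in each subloop and $-2$ overall. Hence $F'$ contributes $\mathcal O(\eps)$. By symmetry and eq.~\eqref{shift},
\begin{equation}
\frac{A_0}2\iint F_1M_2=A_n^{(1)}\int M_1+\kappa A_0\iint\mu_{11}^2\,\Omega+\mathcal O(\eps).\label{split}
\end{equation}

The last integral is infra-red convergent. The factor $\mu_{11}^2$ suppresses the regions of $y_1$ and compensates for $1/y_{12}^2$, while the numerator of $\Omega$ suppresses those of $y_2$. The only divergent region is $y_1\to\infty$, and it is logarithmic. It is removed by subtracting $(V-V_0M_1)(y_2)/(y_1^2-\Lambda^2)^4$ from $\Omega$. Let $c_0$ be the finite limit of $\int\mu_{11}^2/(y^2-\Lambda^2)^4$ as $\eps\to0$. Then
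\begin{equation}
\iint\mu_{11}^2\,\Omega=c_0\int(V-V_0M_1)+\mathcal O(\eps),\label{WL}
\end{equation}
and the integral on the right is finite. The same subtraction at one loop gives $\bar A_n^{(1)}=\kappa A_0c_0V_0$, where the bar denotes the value at $\eps=0$ with $\kappa$ fixed.

The poles of the one-loop $\mathcal N=4$ amplitude are \cite{BDDK1}
\begin{equation}
\int M_1=Z_n+\mathcal O(\eps^0),\qquad Z_n=-\frac1{\eps^2}\sum_{i=1}^n(-s_{i,i+1})^{-\eps}.
\end{equation}
Equation~\eqref{split} therefore becomes
\begin{equation}
\frac{A_0}2\iint F_1M_2=Z_nA_n^{(1)}+\Big\{\kappa A_0c_0\int V-Z_n\bar A_n^{(1)}\Big\}+\mathcal O(\eps).\label{F1result}
\end{equation}

Since $V=\mathcal O(y^{-6})$, the one-loop integral $\int V$ is cut-constructible \cite{BDDK2}. It is a sum of scalar boxes and triangles, with no bubbles and no rational term. On a four-dimensional two-particle cut of $y_2$ we have $F_1=\kappa\mu_{11}^2$. The last two terms of eq.~\eqref{butterfly} vanish there, because the outer tree is proportional to $\mu_{22}$. The cuts of $\kappa A_0c_0V$ are thus the four-dimensional Yang-Mills cuts, that is, products of a tree and a rational one-loop amplitude. These are the cuts evaluated in \cite{DJP}. The braces in eq.~\eqref{F1result} therefore equal $\frac\kappa2P_n$, with $P_n$ the function of \cite{DJP} quoted in eq.~\eqref{Pn}.

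\section{The contribution of two scalar loops}\label{s:scalar}

We compute $A_n^{ss}$ as a vacuum diagram in the classical field generated by the external gluons. Scalar Green functions and induced currents in self-dual fields go back to \cite{BCCL,BC}. Off-shell all-plus currents were studied by Mahlon \cite{Mahlon}.

\subsection{The self-dual background}

We recall the solution of \cite{Bardeen,RS}. Scale the spinors to $\la_i=(1,z_i)$, so that $\ab{ij}=z_j-z_i$, and let $z$ inside a bracket stand for $(1,z)$. Dotted indices are suppressed and contracted with square brackets, so that $\Box=[\partial_0\partial_1]$. Let $t_i=T^{a_i}e^{p_i\cdot x}$, and discard all products with a repeated label. Define
\begin{equation}
H(z)=1+\sum_{r\ge1}\sum_{i_1,\dots,i_r}\frac{t_{i_1}\cdots t_{i_r}}{\ab{i_1i_2}\cdots\ab{i_r\,z}},\qquad H_i=H(z_i),\qquad J_i=H_it_iH_i^{-1}.
\end{equation}
The residue of $H$ at $z_i$ is $H_it_i$. Comparing poles and values at infinity gives
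\begin{equation}
\partial_0H\,H^{-1}=\sum_i\frac{\lt_iJ_i}{z-z_i},\qquad(\partial_1-z\partial_0)H=-\mathsf AH,\qquad\mathsf A=\sum_i\lt_iJ_i.\label{lax}
\end{equation}
The connection $\nabla_0=\partial_0$, $\nabla_1=\partial_1+\mathsf A$ is self-dual, since $\nabla_1-z\nabla_0$ is flat for every $z$. It also follows that
\begin{equation}
\nabla_\alpha J_i=\la_{i\alpha}\Big(\lt_iJ_i+\sum_k\frac{\lt_k\,(J_kJ_i-J_iJ_k)}{z_i-z_k}\Big).\label{KZ}
\end{equation}
The same residue relation fixes the coefficients of an ordered product $t_a\cdots t_b$:
\begin{align}
H(z)^{-1}H(z')\;&\to\;\frac{\ab{zz'}}{\ab{za}\ab{a\,a{+}1}\cdots\ab{bz'}},\label{word1}\\
H(z)^{-1}J_{i_1}\cdots J_{i_r}H(z)\;&\to\;\frac{\ab{i_1z}\ab{i_rz}\,\ab{i_1i_2}\cdots\ab{i_{r-1}i_r}}{\ab{az}\ab{bz}\,\ab{a\,a{+}1}\cdots\ab{b{-}1\,b}},\label{word2}
\end{align}
for $a\le i_1<\dots<i_r\le b$.

In appendix~\ref{a:green} we prove that, in any representation,
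\begin{align}
\nabla^{-2}&=\Box^{-1}+\sum_iH_i\,\Box^{-1}\,t_i[i\,\partial_0]\,\Box^{-1}H_i^{-1}\label{G1}\\
&=\sum_\ell H(z_\ell)\,\frac{\pi_\ell}{\ell^2}\,H(z_\ell)^{-1}.\label{G2}
\end{align}
Here $\pi_\ell$ projects onto momentum $\ell$, and $z_\ell=[q\,\ell_1]/[q\,\ell_0]$ for an arbitrary dotted spinor $q$. The second form is the scalar propagator of the MHV rules \cite{CSW,BScsw}.

\subsection{The short-distance expansion}

Let $w=x-x'$, $\omega_i=p_i\cdot w$ and $v_i=w^{1\dot\alpha}\lt_{i\dot\alpha}$. Combining the two propagators in eq.~\eqref{G1} with a Feynman parameter gives the Euclidean Green function $G=-\nabla^{-2}$ as
\begin{equation}
G(x,x')=\frac{\mathcal U}{16\pi^2\det w},\qquad
\mathcal U=1-\sum_iv_i\int_0^1\!d\tau\,H_i(x)\,t_i(x'+\tau w)\,H_i(x')^{-1}.
\end{equation}
Define a linear map on rational functions of $z$ by $\mathcal L[1]=1$ and $\mathcal L[1/(z-z_i)]=-v_i/\omega_i$. Partial fractions show that $\mathcal U=\mathcal L[H(x,z)H(x',z)^{-1}]$.

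We work in a frame that is parallel along the segment from $x'$ to $x$. Equation~\eqref{lax} then gives
\begin{equation}
H(x,z)H(x',z)^{-1}=\mathrm P\exp\int_0^1\!d\tau\sum_jn_j(z)\,J_j(x'+\tau w),\qquad n_j=v_j+\frac{\omega_j}{z-z_j}.
\end{equation}
Put $c_{ij}=-[ij]/\ab{ij}$ and $\nu_{ij}=n_j(z_i)=w\cdot(\la_i\lt_j)/(z_i-z_j)$. We have $\mathcal L[n_j]=0$ and $n_in_j=\nu_{ij}n_i+\nu_{ji}n_j+c_{ij}\det w$. Consequently
\begin{equation}
\mathcal L[n_in_j]=c_{ij}\det w,\qquad \mathcal L[n_in_jn_k]=(w\cdot e_{ijk})\det w,\qquad w\cdot e_{ijk}=\nu_{ij}c_{ik}+\nu_{ji}c_{jk}.
\end{equation}
By construction $e_{ijk}$ is totally symmetric. Expanding about the midpoint, we find
\begin{gather}
\mathcal U=1+\det w\,\Big(\tfrac12X+\tfrac16\,w\cdot Y\Big)+\mathcal O(w^4),\qquad X=\sum_{i,j}c_{ij}J_iJ_j,\label{X}\\
Y=\tfrac12\sum_{i,j}c_{ij}\big((\nabla J_i)J_j-J_i\nabla J_j\big)+\sum_{i,j,k}e_{ijk}J_iJ_jJ_k.\label{Y}
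\end{gather}
The regular parts of the Green function and of its current are therefore
\begin{equation}
G(x,x)=\frac{X}{32\pi^2},\qquad j=(\nabla_x-\nabla_{x'})G\big|_{x=x'}=\frac{Y}{48\pi^2}.\label{coinc}
\end{equation}

These are also the values in dimensional regularization, up to $\mathcal O(\eps)$. The scalar loops have no soft or collinear divergence, because the coupling to a transverse on-shell gluon vanishes in those regions. Any ultraviolet pole or scheme difference would be local and gauge covariant. There is no such scalar of dimension two. The only such vector of dimension three is $\nabla^\nu F_{\mu\nu}$, which vanishes on the background.

\subsection{Joining the two loops}

For anti-Hermitian fields the Euclidean action is
\begin{equation}
-\frac2{g^2}\int\tr\Big(\tfrac14F_{\mu\nu}^2+\tfrac12(\nabla_\mu\phi_A)^2+\tfrac14[\phi_A,\phi_B]^2\Big).
\end{equation}
At leading colour, two adjacent scalars contract to $-\frac12g^2N_c\,\delta_{AB}\,G$. The quartic vertex thus contributes $\frac14g^2N_c^2\int\tr G(x,x)^2$ to the $N_s^2$ term $\Gamma_2$ of the effective action.

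A single scalar loop couples to a gluon fluctuation $a$ through $\delta\Gamma_1=-N_c\int\tr(a\cdot j)$. Let $f_{\mu\nu}$ be the anti-self-dual part of $\nabla_\mu a_\nu-\nabla_\nu a_\mu$. The quadratic action for $a$ is $-g^{-2}\int\tr f_{\mu\nu}^2$. Per flavour, its field equation gives $f=\frac14g^2N_c\,b$, where $\nabla_\mu b_{\mu\nu}=j_\nu$. Gluon exchange therefore contributes $\frac1{16}g^2N_c^2\int\tr b_{\mu\nu}^2$.

In spinor form $b_{\mu\nu}=\varepsilon_{\dot\alpha\dot\beta}b_{\alpha\beta}$. Then $b_{\mu\nu}^2=\frac12(b,b)$ and $\nabla_\mu b_{\mu\nu}=-\frac12\dv b$, where $(\dv b)_\beta=\nabla_0b_{1\beta}-\nabla_1b_{0\beta}$. Using eq.~\eqref{coinc} we arrive at
\begin{equation}
\Gamma_2=\frac{g^2N_c^2}{(16\pi^2)^2}\,\frac1{72}\int\tr\Big((B,B)+\tfrac92X^2\Big),\qquad \dv B=Y.\label{Gamma2}
\end{equation}
Loops attached to a single external gluon are scaleless and are omitted.

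It remains to fix the phase that converts $\Gamma_L$ into an amplitude, which is the same at one and two loops. The first sum in eq.~\eqref{Y} is the divergence of $-\frac12\sum[ij](\la_i\la_j+\la_j\la_i)J_iJ_j/\ab{ij}^2$. It therefore drops out of $\delta\Gamma_1$ for self-dual $a$. At four points the second sum gives $a\cdot e_{123}=-T/2$, where $T=[12][34]/(\ab{12}\ab{34})$. The coefficient of the ordered trace in $\Gamma_1$ is thus $N_cT/(96\pi^2)$, and comparison with eq.~\eqref{oneloop} gives the phase $-i$. The phase is the same for all $n$, because eqs.~\eqref{oneloop} and \eqref{word2} have identically normalized collinear poles $1/\ab{i\,i{+}1}$.

Finally we solve for $B$. Self-duality implies $[\nabla_\alpha\,(\dv B)_\beta]=-\nabla^2B_{\alpha\beta}$, so that
\begin{equation}
B=-\nabla^{-2}S,\qquad S_{\alpha\beta}=[\nabla_\alpha Y_\beta].\label{B}
\end{equation}
The source $S$ is a polynomial of degree four in the $J_i$. It is computed in appendix~\ref{a:source}.

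\section{The planar $n$-gluon two-loop amplitude}\label{s:result}

Equations~\eqref{relation} and \eqref{F1result} give
\begin{equation}
A_n^{(2)}=-\frac{A_n^{(1)}}{\eps^2}\sum_{i=1}^n(-s_{i,i+1})^{-\eps}+\frac\kappa2\,P_n+\frac{\kappa^2}4\,R_n+\mathcal O(\eps).\label{main}
\end{equation}
Here $A_n^{(1)}$ is kept to all orders in $\eps$, and $R_n=4A_n^{ss}|_{\eps=0}$ is rational.\footnote{The term $\frac{n\pi^2}{12}A_n^{(1)}$ that appears in some references arises if $(4\pi)^{\eps-2}e^{-\eps\gamma_E}$ is extracted in place of $c_\Gamma$.} This proves separability at leading colour. The polylogarithmic part is \cite{DJP}
\begin{equation}
P_n=-\frac i{3\,\PT}\sum_{i=1}^n\sum_{r=1}^{n-4}c_{r,i}\,F_{r,i},\label{Pn}
\end{equation}
where
\begin{align}
c_{r,i}={}&\sum_{a<b<c<d\in K_4}\!\!\tr_-(abcd)-\!\sum_{a<b<c\in K_4}\!\!\tr_-(abcK_4)+\!\sum_{a<b\in K_4}\!\frac{\langle i{-}1|K_4\,a\,b\,K_4|i{+}r\rangle}{\ab{i{-}1\;i{+}r}},\nonumber\\
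F_{r,i}={}&\sum_{K=K_2,K_4}\Big(\Li_2\big(1-\tfrac{K^2}s\big)+\Li_2\big(1-\tfrac{K^2}t\big)\Big)-\Li_2\Big(1-\frac{K_2^2K_4^2}{st}\Big)+\tfrac12\log^2\frac st .
\end{align}
In these formulae $K_2=\{i,\dots,i{+}r{-}1\}$ and $K_4=\{i{+}r{+}1,\dots,i{-}2\}$ denote both sets of legs and their total momenta. The invariants are $s=(p_{i-1}+K_2)^2$ and $t=(K_2+p_{i+r})^2$.

\subsection{Closed form of the rational part}

For a cyclic interval $I=(a,\dots,b)$ of at least two legs, let $s_I=(\sum_{i\in I}p_i)^2$ and $|I\rangle=\sum_{i\in I}|i\rangle[qi]$, with $q$ generic. Define the symmetric spinor
\begin{equation}
S_I=\frac{\displaystyle\sideset{}{'}\sum_{a\le i\le j\le k\le l\le b}\ab{iI}\ab{lI}\,\big([ik][jl]+[il][jk]\big)\,(\la_j\la_k+\la_k\la_j)}{\ab{aI}\ab{bI}\,\ab{a\,a{+}1}\cdots\ab{b{-}1\,b}} .\label{SI}
\end{equation}
The prime assigns a factor $\frac12$ to each of the equalities $i=j$, $j=k$ and $k=l$ that holds. For a second interval $K=(c,\dots,d)$ disjoint from $I$, define
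\begin{equation}
U_{IK}=\frac{\ab{IK}}{\ab{I\;b{+}1}\ab{b{+}1\;b{+}2}\cdots\ab{c{-}1\;K}},
\end{equation}
with $U_{IK}=1$ if $c=b+1$. Then, for every $n\geq4$,
\begin{equation}
\boxed{\;R_n=-\frac i{2\,\PT}\sum_{i<j<k<l}\tr(ijkl)\;-\;\frac i9\sum_{\{I,K\}}U_{IK}\,U_{KI}\,\frac{(S_I,S_K)}{s_I\,s_K}\;}\label{Rn}
\end{equation}
The second sum runs over unordered pairs of disjoint cyclic intervals, each with at least two legs.

To derive this, note that by eq.~\eqref{Gamma2} $R_n$ is $-i/18$ times the coefficient of $\tr(t_1\cdots t_n)$ in $\tr\big((B,B)+\frac92X^2\big)$. By eqs.~\eqref{word1} and \eqref{X}, the coefficient in $\tr X^2$ is
\begin{equation}
\frac2\PT\sum_{i<j<k<l}(c_{ij}c_{kl}+c_{jk}c_{li})\ab{ij}\ab{jk}\ab{kl}\ab{li}=\frac2\PT\sum_{i<j<k<l}\tr(ijkl).
\end{equation}
This gives the first term. By eqs.~\eqref{word2} and \eqref{Sresult}, $S_I$ is the coefficient of $t_a\cdots t_b$ in $H(z_I)^{-1}SH(z_I)$, where $(1,z_I)\propto|I\rangle$. Equation~\eqref{G2} in the adjoint representation then gives
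\begin{equation}
B=-\sum_IH(z_I)\,\frac{S_I\;t_a\cdots t_b}{s_I}\,H(z_I)^{-1},
\end{equation}
summed over all ordered sets of legs. In $\tr(B,B)$ the frames combine into $U_{IK}U_{KI}$ by eq.~\eqref{word1}, and each unordered pair occurs twice. This gives the second term. The sum is independent of $q$, because eq.~\eqref{G1} is.

\section{Comparison with known results}\label{s:checks}

No two-loop data were used to fix the coefficients in eq.~\eqref{Rn}, so the known amplitudes are independent checks. The evaluations below are exact and were done by hand.

Let $\Sigma_n$ be the sum over $\{I,K\}$ in eq.~\eqref{Rn}, and let $B_{a\dots b}$ be the coefficient of $t_a\cdots t_b$ in $B$. Then $\Sigma_n$ is also the sum of $(B_I,B_{I^c})$ over all splittings into two complementary intervals.

\paragraph{Four gluons.} We have $B_{12}=-[12](\la_1\la_2+\la_2\la_1)/(2\ab{12}^2)$. Momentum conservation gives $(B_{12},B_{34})=T(\frac12+s_{23}/s_{12})$ and $\tr(1234)/\PT=2T$. Hence
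\begin{equation}
R_4=-\frac{iT}9\Big(\frac{s_{13}^2}{s_{12}s_{23}}+8\Big),
\end{equation}
which is the known result \cite{BDK,KP}.

\paragraph{Five gluons.} The known rational part \cite{GHL,DP} is
\begin{equation}
R_5=\frac i{9\,\PT}\sum_{\rm cyclic}\Big(\frac{\tr_+(1234)^2}{s_{12}s_{34}}+5s_{12}s_{23}+s_{12}s_{34}\Big).
\end{equation}
Take $\la_j=(1,j-1)$ and $\lt_j=(1,0),(-2,1),(3,1),(-4,-5),(2,3)$, with both brackets given by determinants. Then $\PT=-4$. The three cyclic sums are $-185$, $300$ and $-195$, so $R_5=20i/9$.

In our formula $\sum\tr(ijkl)=-60$. The product $(B_{12},B_{345})$ and its rotations give
\begin{equation}
\Sigma_5=-67-\tfrac{97}8+\tfrac{119}8-16-\tfrac{29}4=-\tfrac{175}2 .
\end{equation}
Thus $R_5=-\frac{15i}2+\frac{175i}{18}=\frac{20i}9$, in agreement.

\paragraph{Six gluons.} This is the first case that involves every term of eq.~\eqref{SI}. Take the cyclically symmetric point
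\begin{equation}
\ab{jk}=2\sin\frac{\pi(k-j)}6,\qquad[jk]=2\sin\frac{5\pi(k-j)}6 ,
\end{equation}
where $\PT=-1$. Equation (9.4) of \cite{DGJP} reads $R_6=\frac i{9\PT}\sum_{\rm cyclic}(G_6^1+\dots+G_6^5)$. The five functions take the values $6$, $\frac{27}2$, $-9$, $2$ and $\frac32$, so $R_6=-28i/3$.

In our formula $\sum\tr(ijkl)=-6$. In the frame with $z_j\propto e^{i\pi j/3}$ we find $(B_{1234},B_{56})=\frac{11}2$ and $(B_{123},B_{456})=8$. Hence $\Sigma_6=33+24=57$ and $R_6=-3i-\frac{19i}3=-\frac{28i}3$, again in agreement. We have not made the comparison at seven points.

\section{Conclusions}

We have determined the planar two-loop all-plus amplitude through $\mathcal O(\eps^0)$ for any number of gluons. Its rational part is the finite sum \eqref{Rn}, which requires no recursion and no integration.

The derivation also accounts for the link with $\mathcal N=4$ super Yang-Mills noticed in \cite{BFZ}. Positive-helicity gluons preserve eight supercharges. On a three-line cut the projector onto gluons has low enough degree in these charges that it reduces to a number, and that number is $F_1$. The finite integral in eq.~\eqref{WL} is the logarithm of the MHV integrand with one loop point frozen at infinity. This explains, at two loops, the relation to Wilson loops with a Lagrangian insertion found by Chicherin and Henn \cite{ChHe}.

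Our result is restricted to leading colour. The Green function of section~\ref{s:scalar} holds in any representation, but section~\ref{s:F1} relies on dual conformal symmetry. A non-planar replacement for that argument is the main step needed for the full-colour amplitude.

\appendix

\section{The scalar Green function}\label{a:green}

Write $H=1+h/z+\dots$ at large $z$, so that $\mathsf A=\partial_0h$. Then $\nabla^2=[\nabla_0\nabla_1]=\Box-[\mathsf A\,\partial_0]$. For any $\varphi$, eq.~\eqref{lax} gives
\begin{equation}
\nabla^2(H\varphi)=H\Box\varphi+[\partial_0H\;(\partial_1-z\partial_0)\varphi].\label{A1}
\end{equation}
Let $\ell'=\ell+p_i$. We have $\ell^2=[\ell_0\ell_1]$ and $\ell'^2-\ell^2=[i\;\ell_1{-}z_i\ell_0]$. The Schouten identity then yields
\begin{equation}
(\ell_1-z_i\ell_0)\,\frac{[i\,\ell_0]}{\ell^2\ell'^2}=\frac{\ell_0}{\ell^2}-\frac{\ell_0'}{\ell'^2}.\label{A2}
\end{equation}
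By eqs.~\eqref{A1} and \eqref{A2}, applying $\nabla^2$ to the $i$th term of eq.~\eqref{G1} gives
\begin{equation}
[\partial_0(H_it_i)\;\partial_0]\,\Box^{-1}H_i^{-1}-[\partial_0H_i\;\partial_0]\,\Box^{-1}t_iH_i^{-1}.
\end{equation}
This is the residue at $z_i$ of $[\partial_0H(z)\;\partial_0]\Box^{-1}H(z)^{-1}$. The sum of the residues is the coefficient of $1/z$ at infinity, namely $[\mathsf A\,\partial_0]\Box^{-1}$. Adding $\nabla^2\Box^{-1}=1-[\mathsf A\,\partial_0]\Box^{-1}$ gives the identity operator. The perturbative inverse is unique, so eq.~\eqref{G1} follows.

For the second form, partial fractions give
\begin{equation}
H(z)\,O\,H(z)^{-1}=O+\sum_i\frac{H_i(t_iO-Ot_i)H_i^{-1}}{z-z_i}
\end{equation}
for any operator $O$. Take $O=\pi_\ell/\ell^2$ and $z=z_\ell$, and sum over $\ell$. Contracting eq.~\eqref{A2} with $q$ shows that
\begin{equation}
\frac1{\ell^2(z_\ell-z_i)}-\frac1{\ell'^2(z_{\ell'}-z_i)}=\frac{[i\,\ell_0]}{\ell^2\ell'^2}.
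\end{equation}
Hence eqs.~\eqref{G1} and \eqref{G2} agree.

\section{The source $S$}\label{a:source}

Insert eq.~\eqref{KZ} into eq.~\eqref{Y}. The coefficient of $J_iJ_jJ_k$ in $w\cdot Y$ is
\begin{equation}
\tfrac12(c_{jk}\nu_{ji}-c_{ik}\nu_{ij}-c_{ik}\nu_{kj}+c_{ij}\nu_{jk})+\tfrac12\,w\cdot(e_{ijk}+e_{jki})=c_{jk}\nu_{ji}+c_{ij}\nu_{jk}.
\end{equation}
Thus $Y=\sum y_{ij}J_iJ_j+\sum y_{ijk}J_iJ_jJ_k$, with
\begin{equation}
y_{12}=\tfrac12c_{12}(\la_1\lt_1-\la_2\lt_2),\qquad y_{123}=\frac{\la_2(\lt_3[12]-\lt_1[23])}{\ab{12}\ab{23}}.
\end{equation}
Using eq.~\eqref{KZ} again, the coefficient of $J_1\cdots J_r$ in $S_{\alpha\beta}=[\nabla_\alpha Y_\beta]$ is
\begin{equation}
\sum_{m=1}^r\la_m[m\;y_{1\dots r}]+\sum_{m=1}^{r-1}\frac{\la_{m+1}[m\;y_{\widehat m}]+\la_m[m{+}1\;y_{\widehat{m+1}}]}{\ab{m\;m{+}1}},
\end{equation}
where a hat marks the label omitted from $1\dots r$. We write this coefficient as $N_r/(\ab{12}\cdots\ab{r{-}1\;r})$.

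For $r=2$ only the first sum contributes. For $r=3$ the two sums contribute
\begin{align}
&\la_1\la_2[12][13]+2\la_2\la_2[12][23]+\la_3\la_2[13][23],\nonumber\\
&\la_2\la_1[12][13]-\la_2\la_2[12][23]+\la_2\la_3[13][23]
\end{align}
to $N_3$. For $r=4$ only the second sum contributes. Put $\xi=[12][34]$ and $\zeta=[14][23]$, so that $[13][24]=\xi+\zeta$. We use $\la_1\ab{23}+\la_3\ab{12}=\la_2\ab{13}$ and its analogue for legs $2,3,4$. The terms containing $y_{234}$, $y_{134}$, $y_{124}$ and $y_{123}$ then give
\begin{equation}
\la_2\la_3(\zeta-\xi),\quad\la_2\la_3(2\xi+\zeta),\quad\la_3\la_2(2\xi+\zeta),\quad\la_3\la_2(\zeta-\xi).
\end{equation}
Altogether,
\begin{align}
N_2&=\tfrac12[12]^2(\la_1\la_2+\la_2\la_1),\nonumber\\
N_3&=[12][13](\la_1\la_2+\la_2\la_1)+[12][23]\la_2\la_2+[13][23](\la_2\la_3+\la_3\la_2),\label{Sresult}\\
N_4&=\big([13][24]+[14][23]\big)(\la_2\la_3+\la_3\la_2).\nonumber
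\end{align}
All three are symmetric in their spinor indices, as conservation of the current requires. In eq.~\eqref{SI}, $N_4$ gives the terms with four distinct labels, and $N_2$ and $N_3$ give those with coincident labels.

\end{document}
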